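\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\newtheorem{expl}[thm]{Example}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\cX}{\mathcal{X}}

\title{A Square Root Term in the Holevo Bound\\ for Noisy Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Winter's outer bound for quantum multiway channels rests on the Holevo bound and on
subadditivity of mutual information. We show that for noisy noncommuting signals these
two inequalities cannot be tight together. If the supports of the signal states share a
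vector, as they do for states of full rank, the combined inequality for $n$ letters
improves by an explicit multiple of $\sqrt n$, for every input distribution and every
observable. For such a channel with Holevo capacity $\chi$, the largest information
$C_n$ obtainable by measuring $n$ outputs therefore either equals $n\chi$ for all $n$,
or falls short of it by an amount between $c\sqrt n$ and $c'\sqrt{n\log n}$. For
pairwise noncommuting states of arbitrary rank the same orders hold if the dispersion is
positive, and the gap is $O(\log n)$ otherwise. Finally we lower the multiway bound by a
term of order $n^{-1/2}$ for receivers that measure blocks of length $n$.
\end{abstract}

\section{Introduction}
Holevo showed in the seventies that the information which a measurement extracts from an
ensemble is bounded by an entropy difference~\cite{holevo73}, and that measuring several
outputs of a channel together can give more than measuring them one by
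one~\cite{holevo79}. The coding theorem~\cite{hsw} later showed that his bound is
approached on long blocks. Winter~\cite{winter98} recast the converse argument in a
calculus of observables and subalgebras and extended it to many senders and receivers.
Apart from the Fano inequality, his capacity bound (theorem VIII.3 there) uses the chain
\begin{equation}\label{eq:chain}
  I(X\wedge Y)\ \le\ I(X\wedge\B_1\cdots\B_n)\ \le\ \sum_{k=1}^n I(X_k\wedge\B_k)
\end{equation}
for a random word $X$ and an observable $Y$ on the outputs $\B_1,\ldots,\B_n$ (theorem
VII.6 and corollary VII.8 there). To first order nothing can be gained in general: for
one receiver the resulting region is achievable~\cite{winter01}, and there is a strong
converse~\cite{ahlswedecai}. Our subject is the next term.

For a channel with Holevo capacity $\chi$, let $C_n$ be the supremum of the left side
of~(\ref{eq:chain}). Then $C_n/n$ is the capacity when the outputs are measured in
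blocks of $n$ and classical coding is unrestricted. Chung, Guha and Zheng~\cite{cgz},
whose work is the closest to ours, asked how $C_n/n$ grows and bounded it from below for
pure states. Random coding estimates of that kind give $n\chi-C_n=O(\sqrt{n\log n})$.
In the other direction there is Holevo's condition for equality~\cite{holevo73}, and
there is Wilde's remainder term~\cite{wilde}, a fidelity on $n$ letters. Neither says
how the gap depends on $n$. The second order expansion of code sizes~\cite{tt} does not
say so either, since it also holds for classical channels, where $C_n=n\chi$. For mixed
signal states we know of no earlier lower bound on the gap that grows with $n$.

We prove that a term of order $\sqrt n$ can be subtracted from the right end
of~(\ref{eq:chain}), as a bound on the left end, whenever the supports of the signal
states share a vector (theorem~\ref{thm:main}). This covers all channels with states of
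full rank, and every channel followed by some depolarization or erasure. The coefficient
is given by a one--letter quantity. For every such channel with $C_1<\chi$ we obtain
\[
  n\chi-C_n=n^{1/2+o(1)}.
\]
Thus the exponent is determined, while a factor $\sqrt{\log n}$ remains open.

The proof plays the two inequalities in~(\ref{eq:chain}) against each other. If the
first loses $o(\sqrt n)$, then $Y$ and $o(\sqrt n)$ revealed input letters determine
each letter up to a set of commuting alternatives. This stays true when a small multiple
of $\sqrt n$ outputs are secretly replaced by noise. But if the second inequality loses
$o(\sqrt n)$, the outputs that are left know almost nothing about a replaced one.

Several tools are borrowed. We use the universal recovery map of~\cite{jrsww} and the
distributions of Nussbaum and Szko{\l}a~\cite{ns}. Revealing a few letters is the idea
of wringing~\cite{ahlswede82} and of pinning~\cite{montanari}. The chain rule in random
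order is familiar from area theorems for erasure channels~\cite{akt}, and the fact that
perturbations of size $n^{-1/2}$ are hard to detect is familiar from asymptotic
statistics.

Section~\ref{sec:prelim} fixes the setting and collects known facts.
Section~\ref{sec:ineq} contains the inequalities. In section~\ref{sec:channels} we apply
them to $C_n$, including channels whose supports share no vector, and to multiway
channels, and we list what is left open. Logarithms are natural, $h$ is the binary
entropy, and $[n]=\{1,\ldots,n\}$. The logarithm of a positive operator is taken to be
zero on its kernel.

\section{Channels, observables and distances}\label{sec:prelim}

\subsection{Channel states}
All algebras are finite dimensional and are viewed as algebras of block diagonal
matrices. Observables are positive operator valued measures with finitely many outcomes,
and $Y_*\rho$ is the distribution of $Y$ in the state $\rho$. A \emph{channel} $W$
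assigns a state $W_a$ to each letter $a$ of an alphabet $\cX$ of size $q\ge2$. For a
distribution $P$ on $\cX$ put
\[
  PW=\sum_aP(a)W_a,\qquad I(P,W)=\sum_aP(a)D(W_a\|PW).
\]

Let $W^1,\ldots,W^n$ be channels with output algebras $\B_1,\ldots,\B_n$. Let
$X=(X_1,\ldots,X_n)$ have an \emph{arbitrary} distribution on $\cX^n$, with marginals
$P_k$. For $S\subset[n]$ write $X_S=(X_k)_{k\in S}$ and $\B_S=\bigotimes_{k\in S}\B_k$,
and let $\B=\B_{[n]}$. Entropies and informations refer to the channel state
\[
  \sum_{x\in\cX^n}\Pr\{X=x\}\;x\otimes W^1_{x_1}\otimes\cdots\otimes W^n_{x_n}.
\]
As in~\cite{winter98}, observables and subalgebras may occur in the same expression. We
use chain rules and data processing freely, as well as the bound
$I(U\wedge\B|Z)\le H(U)$ for classical $U,Z$. Put
\[
  \varphi(\epsilon)=h(\epsilon)+\epsilon\log q\qquad(0\le\epsilon\le1/2).
\]
By the Fano inequality, a letter that can be guessed from a system with error
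probability at most $\epsilon$ has entropy at most $\varphi(\epsilon)$ conditional on
that system.

For an observable $Y$ on $\B$ the two losses in~(\ref{eq:chain}) are
\begin{equation}\label{eq:losses}
\begin{split}
  L&=I(X\wedge\B)-I(X\wedge Y),\\
  T&=\sum_kI(P_k,W^k)-I(X\wedge\B)=\sum_kH(\B_k)-H(\B).
\end{split}
\end{equation}
Both are nonnegative, and either one alone can be made small. Independent letters give
$T=0$, and a code with very small error probability gives small $L$.

\subsection{Fidelity and affinity}
For states $\rho,\sigma$ let $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ and
$A(\rho,\sigma)=\tr\sqrt\rho\sqrt\sigma$. Both are multiplicative on tensor products,
and neither decreases under a trace preserving completely positive
map~\cite{watrous,petz}. Also
$\frac12\|\rho-\sigma\|_1\le\sqrt{1-F(\rho,\sigma)^2}$~\cite{watrous}. The following is
well known.

\begin{lemma}\label{lem:FA}
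$F^2\le A\le F$, and $A(\rho,\sigma)=F(\rho,\sigma)$ if and only if $\rho$ and $\sigma$
commute.
\end{lemma}
\begin{proof}
H\"older's inequality gives
$F\le\|\rho^{1/4}\|_4\|\rho^{1/4}\sigma^{1/4}\|_2\|\sigma^{1/4}\|_4=\sqrt A$. The trace
of $\sqrt\rho\sqrt\sigma$ is at most its trace norm, with equality exactly when this
operator is positive. That happens exactly when its two factors commute.
\end{proof}

\begin{defi}\label{def:kappa}
A set $K\subset\cX$ is \emph{commuting} for $W$ if the states $W_a$, $a\in K$, commute
pairwise. Throughout, $\kappa\in(0,1]$ is a number such that
\[
  A(W_a,W_b)\le(1-\kappa)F(W_a,W_b)
\]
for every noncommuting pair of states of every channel under consideration. For finitely
many channels it exists by lemma~\ref{lem:FA}.
\end{defi}

\begin{thm}[Recovery]\label{thm:recovery}
For a state $\sigma$ and a trace preserving completely positive map $\mathcal N$ there
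is a trace preserving completely positive map $\mathcal R$ such that every state $\rho$
supported within the support of $\sigma$ satisfies
\[
  D(\rho\|\sigma)-D(\mathcal N\rho\|\mathcal N\sigma)\ge-2\log F(\rho,\mathcal{RN}\rho).
\]
\end{thm}
\begin{proof}
This is theorem 2.1 and remark 2.2 of~\cite{jrsww}, with $\mathcal R$ extended
arbitrarily outside the support of $\mathcal N\sigma$.
\end{proof}

\section{Inequalities}\label{sec:ineq}

\subsection{Nearly optimal observables}
An observable that nearly attains the Holevo bound has to tell noncommuting letters
apart. We need this when each letter is accompanied by an arbitrary second state, and
with constants that do not depend on that state or its dimension.

\begin{lemma}\label{lem:letter}
Let $X_0$ be a random letter with distribution $p$, sent as $\rho_a=W_a\otimes\tau_a$,
where the $\tau_a$ are any states. Let $Y$ be an observable on the joint system and
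$\ell=I(p,\rho)-I(X_0\wedge Y)$. Then to each outcome $y$ one can assign a set $K(y)$,
commuting for $W$, such that
\[
  \Pr\{X_0\notin K(Y)\}\le\frac{q\sqrt{2\ell}}{\kappa}.
\]
\end{lemma}
\begin{proof}
Discard letters of probability zero. Apply theorem~\ref{thm:recovery} to
$\bar\rho=\sum_ap_a\rho_a$ and $\mathcal N=Y_*$. Put $\rho_a'=\mathcal RY_*\rho_a$ and
$d_a=\|\sqrt{\rho_a}-\sqrt{\rho_a'}\|_2$. By lemma~\ref{lem:FA},
\[
  \tfrac12d_a^2=1-A(\rho_a,\rho_a')\le1-F(\rho_a,\rho_a')^2\le-2\log F(\rho_a,\rho_a').
\]
Since $\ell=\sum_ap_a\bigl(D(\rho_a\|\bar\rho)-D(Y_*\rho_a\|Y_*\bar\rho)\bigr)$, it
follows that $\sum_ap_ad_a^2\le2\ell$.

Suppose $W_a$ and $W_b$ do not commute, and let
$\beta_{ab}=A(Y_*\rho_a,Y_*\rho_b)=F(Y_*\rho_a,Y_*\rho_b)$. The affinity is an inner
product of unit vectors in Hilbert--Schmidt norm and does not decrease under
$\mathcal R$. Hence
\[
  \beta_{ab}\le A(\rho_a',\rho_b')\le A(\rho_a,\rho_b)+d_a+d_b.
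\]
On the other hand, by multiplicativity and by monotonicity of $F$,
\[
  A(\rho_a,\rho_b)=A(W_a,W_b)A(\tau_a,\tau_b)
  \le(1-\kappa)F(W_a,W_b)F(\tau_a,\tau_b)\le(1-\kappa)\beta_{ab}.
\]
Therefore $\beta_{ab}\le(d_a+d_b)/\kappa$.

For each $y$ order the letters by decreasing $p(a,y)=\Pr\{X_0=a,Y=y\}$. Let $K(y)$
consist of those $a$ for which $W_a$ commutes with the states of all earlier letters.
This is a commuting set, and a letter outside it is the later member of some
noncommuting pair. Summing over the unordered noncommuting pairs we get
\begin{align*}
  \Pr\{X_0\notin K(Y)\}
  &\le\sum_{\{a,b\}}\sum_y\min\{p(a,y),p(b,y)\}
   \le\sum_{\{a,b\}}\sqrt{p_ap_b}\,\beta_{ab}\\
  &\le\frac1\kappa\Bigl(\sum_b\sqrt{p_b}\Bigr)\Bigl(\sum_a\sqrt{p_a}\,d_a\Bigr)
   \le\frac{q\sqrt{2\ell}}{\kappa},
\end{align*}
where the last step is the Cauchy--Schwarz inequality in each factor.
\end{proof}

We return to $n$ letters, with $X$, $Y$ and $L$ as in~(\ref{eq:losses}).

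\begin{lemma}\label{lem:pin}
For every $\alpha>0$ there are a set $S\subset[n]$ with $|S|\le2q^2L/(\kappa\alpha)^2$
and sets $K_k(X_S,Y)$, commuting for $W^k$, such that
\[
  \Pr\{X_k\notin K_k(X_S,Y)\}\le\alpha\qquad\text{for all }k\in[n].
\]
\end{lemma}
\begin{proof}
Put $L(S)=I(X\wedge\B|X_S)-I(X\wedge Y|X_S)$. This is nonnegative by the Holevo bound,
$L(\emptyset)=L$, and the chain rule gives
\begin{equation}\label{eq:drop}
  L(S)-L(S\cup\{k\})=I(X_k\wedge\B|X_S)-I(X_k\wedge Y|X_S).
\end{equation}
Let $\eta=(\kappa\alpha)^2/(2q^2)$. Start from $S=\emptyset$, and add an index $k$
whenever~(\ref{eq:drop}) exceeds $\eta$. The process stops at a set with
$|S|\le L/\eta$, for which~(\ref{eq:drop}) is at most $\eta$ for every $k$.

Given $X_S=u$ and $X_k=a$, the state on $\B$ has the form $W^k_a\otimes\tau_{u,a}$. So
lemma~\ref{lem:letter} applies conditional on $X_S=u$, with a loss $\ell_u$ whose mean
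over $u$ is~(\ref{eq:drop}). By concavity of the square root, the resulting sets miss
$X_k$ with probability at most $q\sqrt{2\eta}/\kappa=\alpha$.
\end{proof}

\subsection{Information}
The coefficient of $\sqrt n$ measures how much must be disclosed about the output before
the remaining ensemble commutes.

\begin{defi}\label{def:Delta}
For a channel $W$ and an input distribution $P$ let
\[
  \Delta(P,W)=\inf\sum_z\mu_zD(P_zW\|PW),
\]
where the infimum is over finite convex decompositions $P=\sum_z\mu_zP_z$ in which each
$P_z$ is supported on a commuting set.
\end{defi}

The sum is the mutual information between the label $z$ and the output, and it equals
$I(P,W)-\sum_z\mu_zI(P_z,W)$. Hence $0\le\Delta(P,W)\le I(P,W)\le\log q$. If no two
signal states commute then $\Delta(P,W)=I(P,W)$.

For $0\le\delta\le\log q$ define
\[
  f(\delta)=\delta\,\bigl(\varphi^{-1}(\delta/2)\bigr)^3.
\]
Since $\varphi$ is increasing and concave, $f$ is increasing and convex. It is positive
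for $\delta>0$, and of order $\delta^4/\log^3(1/\delta)$ near zero.

\begin{thm}[Holevo bound with remainder]\label{thm:main}
Suppose there are $\lambda\in(0,1)$ and states $\xi^k$ with $W^k_a\ge\lambda\xi^k$ for
all $k$ and $a$. Then for every $n$, every distribution of $X$ on $\cX^n$ and every
observable $Y$ on $\B$,
\[
  I(X\wedge Y)\le\sum_{k=1}^nI(P_k,W^k)-c\,f(\delta)\sqrt n,
\]
where
\[
  \delta=\frac1n\sum_{k=1}^n\Delta(P_k,W^k),\qquad
  c=\frac{\kappa^2\lambda^{5/2}}{23\,q^2\log q}.
\]
\end{thm}
\begin{proof}
We may assume $\delta>0$. Put
\[
  \epsilon=\varphi^{-1}(\delta/2),\qquad\alpha=\frac{\lambda\epsilon}{2},\qquad
  t_0=\epsilon\sqrt{\frac{\lambda}{2n}},
\]
and take $S$ and $K_k$ from lemma~\ref{lem:pin}. Thus
\begin{equation}\label{eq:S}
  |S|\le\frac{8q^2L}{(\kappa\lambda\epsilon)^2}.
\end{equation}

\emph{First step: replacing outputs by noise.} Fix $k$ and $t\in[0,t_0]$. Let $R$ be a
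random subset of $[n]\setminus\{k\}$, independent of $X$, which contains each $j\ne k$
independently with probability $1-t$. Keep the outputs in $R$, supply fresh states
$\xi^j$ at all other positions, including $k$, and measure $Y$. Call the result $Y'$.
The true output $\B_k$ is not touched. We claim that
\begin{equation}\label{eq:robust}
  \Pr\{X_k\notin K_k(X_S,Y')\}\le\epsilon.
\end{equation}

Write $W^j_a=\lambda\xi^j+(1-\lambda)\widetilde W^j_a$ with states $\widetilde W^j_a$.
For $e\in\{0,1\}^n$ let $g(e)\in[0,1]$ be the probability that $X_k\notin K_k(X_S,Y)$
when position $j$ carries $\xi^j$ if $e_j=1$ and $\widetilde W^j_{X_j}$ if $e_j=0$. If
the $e_j$ are independent with mean $\lambda$ we have the original channels, so
$\E g(e)\le\alpha$. Consequently
\[
  \E[g(e)\,|\,e_k=1]\le\alpha/\lambda=\epsilon/2.
\]
The left side of~(\ref{eq:robust}) is the mean of $g(e)$ when $e_k=1$ and the other
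$e_j$ are independent with mean $\lambda'=\lambda+t(1-\lambda)$. The divergence of a
Bernoulli$(\lambda')$ from a Bernoulli$(\lambda)$ variable is at most
$(\lambda'-\lambda)^2/(\lambda(1-\lambda))\le t^2/\lambda$. By Pinsker's inequality the
two laws of $(e_j)_{j\ne k}$ are within total variation distance
$t\sqrt{n/(2\lambda)}\le\epsilon/2$. This proves~(\ref{eq:robust}).

\emph{Second step: the kept outputs are correlated with $\B_k$.} Let $U=X_k$ if
$X_k\notin K_k(X_S,Y')$, and let $U$ be a blank symbol otherwise.
By~(\ref{eq:robust}), $H(U)\le\varphi(\epsilon)=\delta/2$. Given $Z=(X_S,Y',U)$, the
letter $X_k$ ranges over a commuting set. Given $Z$ and $X_k$, the system $\B_k$ is in
the state $W^k_{X_k}$, because $Y'$ does not act on it. So $Z$ defines a decomposition
as in definition~\ref{def:Delta}, and
\begin{equation}\label{eq:local}
\begin{split}
  \Delta(P_k,W^k)\le I(Z\wedge\B_k)&\le I(X_SY'\wedge\B_k)+H(U)\\
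  &\le\E_R\,I(X_S\B_R\wedge\B_k)+\delta/2.
\end{split}
\end{equation}
The last step is data processing: $Y'$ is obtained from $R$ and $\B_R$, and $R$ is
chosen independently of everything else.

\emph{Third step: adding up.} Let $t_1,\ldots,t_n$ be independent and uniform in
$[0,1]$, and let $R_k=\{j:t_j>t_k\}$. Almost surely the $t_j$ are distinct, and then the
chain rule reads $H(\B|X_S)=\sum_kH(\B_k|X_S\B_{R_k})$. With~(\ref{eq:losses}) this
gives
\[
  \sum_kI(X_S\B_{R_k}\wedge\B_k)=T+I(X_S\wedge\B)\le T+|S|\log q.
\]
All terms on the left are nonnegative. Given $t_k=t$, the set $R_k$ is distributed like
$R$ above. Take expectations, keep the $k$--th term only on the event $t_k\le t_0$, and
use~(\ref{eq:local}). The result is
\[
  T+|S|\log q\ge t_0\sum_k\bigl(\Delta(P_k,W^k)-\delta/2\bigr)
  =\frac{\epsilon\delta}{2}\sqrt{\frac{\lambda n}{2}}.
\]
By~(\ref{eq:S}) the left side is at most
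$(T+L)\cdot8q^2\log q/(\kappa\lambda\epsilon)^2$, since the last factor exceeds one.
Hence
\[
  T+L\ge\frac{\kappa^2\lambda^{5/2}}{16\sqrt2\,q^2\log q}\;\delta\epsilon^3\sqrt n,
\]
and $16\sqrt2<23$.
\end{proof}

\begin{note}\label{note:support}
If a unit vector $v$ lies in the support of every $W_a$, the hypothesis holds for $W$
with $\xi=|v\rangle\langle v|$ and any $\lambda$ below the least nonzero eigenvalue of
the $W_a$. Conversely, the hypothesis puts the support of $\xi$ inside all the supports.
The output dimension does not enter the bound except through $\kappa$, $\lambda$ and
$\delta$.
\end{note}

\subsection{Conditional entropy}
Without a common vector we shall deform the signal states instead of replacing them. To
control the effect we need to know that a small conditional entropy has a small second
moment.

\begin{lemma}\label{lem:moment}
Let $\rho_a$, $a\in\cX$, be positive operators whose sum $\rho$ is a state. Let
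$\eta=\sum_a\tr\rho_a(\log\rho-\log\rho_a)$ be the entropy of the letter conditional on
the quantum system. Then
\[
  \sum_a\tr\rho_a(\log\rho-\log\rho_a)^2\le2\eta+\sqrt{8q\eta}.
\]
\end{lemma}
\begin{proof}
Let $r_{ai}$ and $r_j$ be the positive eigenvalues of $\rho_a$ and $\rho$, with
orthonormal eigenvectors $v_{ai}$ and $w_j$. Following~\cite{ns}, let $\Lambda$ take the
value $\log(r_j/r_{ai})$ with probability $r_{ai}|\langle v_{ai}|w_j\rangle|^2$. Then
$\E\Lambda=\eta$, and $\E\Lambda^2$ is the sum to be estimated. We have
$\E e^{\Lambda}\le q$, and $\rho_a\le\rho$ gives
$\E e^{-\Lambda}=\sum_a\tr\rho_a^2\rho^{-1}\le1$. So the nonnegative function
$\psi(t)=e^{-t}-1+t$ satisfies $\E\psi(\Lambda)\le\eta$.

For $t\le0$ we have $t^2\le2\psi(t)$. For $t\ge0$ we have
$e^t\psi(t)=\sum_{j\ge2}(j-1)t^j/j!\ge t^4/8$. Thus
$\Lambda^2\le2\psi(\Lambda)+\sqrt{8e^\Lambda\psi(\Lambda)}$, and the Cauchy--Schwarz
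inequality completes the proof.
\end{proof}

\section{Quantum channels}\label{sec:channels}

\subsection{Block observables}
Fix a channel $W$ and take $W^k=W$ for all $k$. Put
\[
  \chi=\max_PI(P,W),\qquad C_n=\sup I(X\wedge Y),
\]
with the supremum over all distributions on $\cX^n$ and all observables on the $n$
outputs. Product strategies and~(\ref{eq:chain}) show that $nC_1\le C_n\le n\chi$.

All optimal $P$ have the same output state $\sigma$. It satisfies
$D_a:=D(W_a\|\sigma)\le\chi$ for every $a$, with equality on the support of any optimal
$P$~\cite{sw01}. Restricting to its support, we take $\sigma$ invertible. The
(minimal) \emph{dispersion} of the channel~\cite{tt} is
\[
  V=\min_{P\text{ optimal}}\sum_aP(a)V_a,\qquad
  V_a=\tr W_a(\log W_a-\log\sigma)^2-D_a^2.
\]

For comparison we first record the upper estimate of the gap. It is a routine
consequence of known coding bounds, along the lines of~\cite{cgz}.

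\begin{lemma}\label{lem:upper}
For every channel $n\chi-C_n=O(\sqrt{n\log n})$. If $V=0$ then $n\chi-C_n=O(\log n)$.
\end{lemma}
\begin{proof}
Let $P$ attain $V$. By Hayashi~\cite{hayashi}, for every $M$ and $0<t<1$ there is a code
with $M$ words of length $n$ and average error probability at most $4M^tm(t)^n$, where
$m(t)=\sum_aP(a)\tr W_a^{1-t}\sigma^t$. Expanding in eigenvectors as in
lemma~\ref{lem:moment} gives $m(t)=\E e^{-t\Lambda}$ for a bounded variable $\Lambda$
with mean $\chi$ and variance $V$. By Hoeffding's lemma $m(t)\le e^{-t\chi+bt^2}$ for a
constant $b$, and we may take $b=0$ if $V=0$.

For $M=\lfloor\exp(n\chi-bnt-t^{-1}\log n)\rfloor$ the error is at most $4/n$, so the
Fano inequality gives $C_n\ge n\chi-bnt-t^{-1}\log n-O(1)$. Choose
$t=\sqrt{(\log n)/n}$ in general, and $t=1/2$ if $b=0$.
\end{proof}

\begin{thm}[Overlapping supports]\label{thm:dichotomy}
Suppose the supports of the $W_a$ share a nonzero vector. If $C_1=\chi$ then
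$C_n=n\chi$ for all $n$. Otherwise, with $c$ and $f$ as in theorem~\ref{thm:main} and a
constant $c'$ depending on $W$,
\[
  c\,f\Bigl(\frac{\chi-C_1}{2}\Bigr)\sqrt n\ \le\ n\chi-C_n\ \le\ c'\sqrt{n\log n}
  \qquad(n\ge2).
\]
\end{thm}
\begin{proof}
Only the lower bound remains to be shown. If $P_z$ is supported on a commuting set,
measuring in a common eigenbasis attains $I(P_z,W)$, so $I(P_z,W)\le C_1$. Therefore
$\Delta(P,W)\ge I(P,W)-C_1$ for every $P$.

Put $\delta_0=(\chi-C_1)/2$ and consider any $X$ and $Y$. If
$\frac1n\sum_kI(P_k,W)\le\chi-\delta_0$, then~(\ref{eq:chain}) gives
$n\chi-I(X\wedge Y)\ge n\delta_0\ge cf(\delta_0)\sqrt n$. Otherwise
theorem~\ref{thm:main}, which applies by note~\ref{note:support}, gives the same bound
because $\delta\ge\delta_0$.
\end{proof}

States of low rank need not have a common vector. If no two of them commute, the
dispersion decides between a logarithmic gap and a square root gap.

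\begin{thm}[Arbitrary rank]\label{thm:rank}
Suppose no two of the $W_a$ commute. If $V=0$ then $n\chi-C_n=O(\log n)$. If $V>0$ then
\[
  \liminf_{n\to\infty}\frac{n\chi-C_n}{\sqrt n}>0.
\]
\end{thm}
\begin{proof}
The first statement is in lemma~\ref{lem:upper}. Let $V>0$, and suppose that along a
subsequence there are $X$ and $Y$ with $G_n:=n\chi-I(X\wedge Y)=o(\sqrt n)$. By
concavity, the mean marginal $\bar P=\frac1n\sum_kP_k$ satisfies
$I(\bar P,W)\ge\chi-G_n/n$. Its limit points are therefore optimal, and
\begin{equation}\label{eq:Vbar}
  \sum_a\bar P(a)V_a\ge V-o(1).
\end{equation}
Fix $\alpha\in(0,1/4]$. Commuting sets now have at most one element, and $L\le G_n$.
Lemma~\ref{lem:pin} thus gives a set $S$ of size $o(\sqrt n)$ such that each $X_k$ can
be guessed from $(X_S,Y)$ with error probability at most $\alpha$.

\emph{First step: a slightly worse channel.} Put $N_a=\log W_a-\log\sigma-D_a$ and
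$\nu=\max_a\|N_a\|$. Then $\tr W_aN_a=0$ and $\tr W_aN_a^2=V_a$. Define
\[
  W_a(\theta)=\frac{e^{-\theta N_a/2}W_ae^{-\theta N_a/2}}{\tr W_ae^{-\theta N_a}},
  \qquad0\le\theta\le\theta_0=\frac{\alpha}{\nu\sqrt n}.
\]
These states have constant rank. With $M_a=N_a-\tr W_a(\theta)N_a$ their derivative is
\[
  \dot W_a(\theta)=-\tfrac12\bigl(M_aW_a(\theta)+W_a(\theta)M_a\bigr),
\]
and $\tr W_a(\theta)M_a=0$, $\tr W_a(\theta)M_a^2\le\nu^2$. The derivative of
$D(W_a(\theta)\|\sigma)$ at zero is $\tr\dot W_a(0)N_a=-V_a$, so
\begin{equation}\label{eq:worse}
  D(W_a(\theta)\|\sigma)\le\chi-\theta V_a+o(\theta).
\end{equation}

By Uhlmann's theorem, followed by Jensen's inequality in the numerator and Hoeffding's
lemma in the denominator,
\[
  F(W_a,W_a(\theta))^2\ge\frac{(\tr W_ae^{-\theta N_a/2})^2}{\tr W_ae^{-\theta N_a}}
  \ge e^{-\theta^2\nu^2/2}.
\]
For every input word, the outcome distributions under $W$ and $W(\theta)$ are therefore
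within total variation distance $\theta\nu\sqrt n\le\alpha$. The same guesses then err
with probability at most $2\alpha$. Marking quantities for $W(\theta)$ by a subscript,
we get
\begin{equation}\label{eq:fano}
  H_\theta(X_k|X_S\B)\le\varphi(2\alpha)\qquad(k\in[n],\ 0\le\theta\le\theta_0).
\end{equation}

\emph{Second step: the information hardly changes.} Let $\rho=\rho(\theta)$ be the state
of $X_S\B$, and
\[
  \Phi(\theta)=I_\theta(X\wedge X_S\B)
  =H(\rho(\theta))-\sum_k\sum_aP_k(a)H(W_a(\theta)).
\]
This function is continuous. The eigenvalues of $\rho(\theta)$ can be chosen analytic in
$\theta$. So outside a finite set of $\theta$ the rank of $\rho$ is constant and
$\frac{d}{d\theta}H(\rho)=-\tr\dot\rho\log\rho$.

For each $k$, split $\rho=\sum_a\rho_{ka}$ according to the value of $X_k$. Then
$\rho_{ka}=P_k(a)W_a(\theta)\otimes\tau_{ka}(\theta)$ for some states $\tau_{ka}$. Let
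$M_{ka}$ be $M_a$ acting at position $k$. The product rule gives
$\dot\rho=-\frac12\sum_{k,a}(M_{ka}\rho_{ka}+\rho_{ka}M_{ka})$. From
$\tr W_a(\theta)M_a=0$ we also get
\[
  P_k(a)\frac{d}{d\theta}H(W_a(\theta))=\tr M_{ka}\rho_{ka}\log\rho_{ka}.
\]
Hence
\[
  \Phi'(\theta)=\sum_k\operatorname{Re}\sum_a
  \tr M_{ka}\rho_{ka}(\log\rho-\log\rho_{ka}).
\]
Apply the Cauchy--Schwarz inequality to each inner sum, using
$\sum_a\tr\rho_{ka}M_{ka}^2\le\nu^2$. Lemma~\ref{lem:moment} and~(\ref{eq:fano}) then
give
\[
  |\Phi'(\theta)|\le n\,\omega(\alpha),\qquad
  \omega(\alpha)=\nu\Bigl(2\varphi(2\alpha)+\sqrt{8q\,\varphi(2\alpha)}\Bigr)^{1/2}.
\]

\emph{Third step: comparison.} We have
$I(X\wedge Y)\le\Phi(0)\le\Phi(\theta_0)+n\theta_0\omega(\alpha)$. Moreover,
by~(\ref{eq:chain}), (\ref{eq:Vbar}) and~(\ref{eq:worse}),
\begin{align*}
  \Phi(\theta_0)&\le|S|\log q+I_{\theta_0}(X\wedge\B)
  \le|S|\log q+n\sum_a\bar P(a)D(W_a(\theta_0)\|\sigma)\\
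  &\le n\chi-n\theta_0V+o(\sqrt n).
\end{align*}
Together these give $G_n\ge\frac\alpha\nu(V-\omega(\alpha))\sqrt n-o(\sqrt n)$. Since
$\omega(\alpha)\to0$ as $\alpha\to0$, we could have fixed $\alpha$ with
$\omega(\alpha)<V$. This contradicts $G_n=o(\sqrt n)$.
\end{proof}

\begin{expl}
Every binary channel with noncommuting $W_0,W_1$ has a gap between the orders $\sqrt n$
and $\sqrt{n\log n}$. Indeed $V_a=0$ means $N_aW_a=0$, which forces $W_a$ to commute
with $\sigma$. This is impossible, because $\sigma$ is a proper mixture of $W_0$ and
$W_1$.
\end{expl}

\begin{expl}
The trine consists of three pure qubit states whose Bloch vectors form an equilateral
triangle centered at the origin. No two commute, $\sigma$ is maximally mixed, and $V=0$.
Its gap is $O(\log n)$, although $\Delta(P,W)=I(P,W)$ for all $P$. So the hypothesis on
supports cannot simply be dropped from theorem~\ref{thm:main}. If the trine is followed
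by depolarization or erasure with any probability strictly between $0$ and $1$, that
theorem applies, and the gap is at least of order $\sqrt n$.
\end{expl}

\subsection{Multiway channels}
We take the model of~\cite{winter98}. There are $s$ senders with alphabets $\cX_i$, each
of at least two letters, and a channel $W$ from $\cX_1\times\cdots\times\cX_s$ to states
on an algebra $\alg Y$. The $r$ receivers hold compatible subalgebras
$\alg Y_1,\ldots,\alg Y_r$. The messages are independent and uniform, and each receiver
has to decode all of them.

Say that a code of length $nm$ has \emph{$n$--block observables} if each receiver applies
an observable fixed in advance to each of the $m$ consecutive blocks of $n$ outputs, and
then decodes by any function of the outcomes. The observables may differ from block to
block, and the encoders are unrestricted. Let $\mathbf R_n$ be the set of rate tuples
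achievable by such codes, with average error probability tending to zero as
$m\to\infty$.

For nonempty $J\subset[s]$ put $R(J)=\sum_{i\in J}R_i$ and
$\cX(J)=\prod_{i\in J}\cX_i$. Fixing the other inputs to $x'\in\cX(J^c)$ and restricting
the output to $\alg Y_j$ gives a channel $W^{j,x'}$ with alphabet $\cX(J)$. For the
channel state $\gamma$ of a product input distribution $P$ define
\[
  \Delta_\gamma(J,j)=\sum_{x'}P_{J^c}(x')\,\Delta(P_J,W^{j,x'}).
\]
The same average of $I(P_J,W^{j,x'})$ is $I_\gamma(X(J)\wedge\alg Y_j|X(J^c))$.

\begin{thm}[Capacity bounds for block observables]\label{thm:multiway}
Suppose that for each $j$ the supports of the states $W_x|_{\alg Y_j}$ share a nonzero
vector. Then $\mathbf R_n$ lies in the closure of the set of nonnegative tuples for which
there are channel states $\gamma_u$ of product inputs and a distribution $(\mu_u)$ such
that, for all nonempty $J\subset[s]$ and all $j\in[r]$,
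\[
  R(J)\le\sum_u\mu_uI_{\gamma_u}\bigl(X(J)\wedge\alg Y_j|X(J^c)\bigr)
  -\frac{c_J}{\sqrt n}\,f_J\Bigl(\sum_u\mu_u\Delta_{\gamma_u}(J,j)\Bigr).
\]
Here $c_J$ and $f_J$ are those of theorem~\ref{thm:main}, formed with $q=|\cX(J)|$ and
with $\kappa,\lambda$ valid for all the channels $W^{j,x'}$.
\end{thm}
\begin{proof}
Take a code of length $N=nm$ with error probability at most $\bar\epsilon$. Let
$\gamma_u$ be its channel state at position $u\in[N]$, and let $\mu_u=1/N$. Fix $J$ and
$j$. Write $X^l$ for the inputs in block $l$, and $Y^l$ for the outcome of receiver $j$
on that block. Given all inputs the $Y^l$ are independent, and the law of $Y^l$ depends
only on $X^l$. The Fano inequality and subadditivity of Shannon entropy give
\[
  (1-\bar\epsilon)NR(J)-\log2\le\sum_{l=1}^mI\bigl(X^l(J)\wedge Y^l\,|\,X^l(J^c)\bigr).
\]

Condition on $X^l(J^c)=(x'_1,\ldots,x'_n)$. The senders are independent, so this does
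not change the distribution of $X^l(J)$. Apply theorem~\ref{thm:main} with
$W^k=W^{j,x'_k}$, and average over the condition and over $l$. Since $f_J$ is convex, the
sum over $l$ is at most $N$ times the right side of the asserted inequality. Now divide
by $N$, and let $m\to\infty$ and $\bar\epsilon\to0$.
\end{proof}

\begin{note}
Without the last term this is theorem VIII.3 of~\cite{winter98}. By
lemma~\ref{lem:upper}, the factor $n^{-1/2}$ cannot be replaced by any larger power of
$n$, already for $r=s=1$. Note VIII.7 of~\cite{winter98} proposes to reach capacity by
finding a von Neumann observable that nearly attains the Holevo bound and then coding
classically. Theorem~\ref{thm:dichotomy} gives a price for this when $C_1<\chi$: a loss
of at most $\epsilon$ per letter requires measuring at least a constant times
$\epsilon^{-2}$ outputs together, even with general observables.
\end{note}

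\subsection{Open problems}
\begin{note}
We have not determined whether the gap in theorem~\ref{thm:dichotomy} is of order
$\sqrt n$, of order $\sqrt{n\log n}$, or in between. Both of our converse proofs change
the channel so little that the states of whole words stay close in trace norm. They do
not see the events of polynomially small probability which cause the logarithm in
lemma~\ref{lem:upper}.
\end{note}

\begin{note}
Channels that have some commuting signal states, and no vector common to all supports,
are covered by neither theorem~\ref{thm:dichotomy} nor theorem~\ref{thm:rank}. We do not
know whether their gap must also be either $O(\log n)$ or at least of order $\sqrt n$.
Also, the proof of theorem~\ref{thm:multiway} uses that the block observables are fixed
in advance. We make no claim about receivers who adapt them to earlier outcomes.
\end{note}

\end{document}
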